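\documentclass[letterpaper,12pt]{article}

\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{enumerate}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\E}{\mathrm{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Incomplete Information Robustness: A Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an analyst's incomplete information game only approximates the game being played. \citet{morrisui2025} prove that the set of belief-invariant Bayes correlated equilibria (BIBCE) maximizing a generalized potential function is robust to such errors. We give a short proof of their theorem in its full generality. To each nearby game we add one player, a mediator, whose payoff is the generalized potential. Every Nash equilibrium of the enlarged game induces a BIBCE that nearly maximizes the potential, and four linear inequalities carry this conclusion to the limit. A single appeal to the existence of Nash equilibrium thus replaces the nested fixed point construction of the original proof, and that appeal can in turn be replaced by a separating hyperplane. For finite models, the proof also gives a linear rate of convergence.
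\end{abstract}

\section{Introduction}

An analyst who writes down an incomplete information game may have the players' beliefs slightly wrong, and may overlook signals that correlate their behavior. \citet{morrisui2025} call a set of belief-invariant Bayes correlated equilibria (BIBCE) robust if every game that differs from the analyst's only in these ways has a BIBCE near the set. Their main theorem states that the BIBCE maximizing a generalized potential function form a nonempty robust set.

Why should maximizing a potential protect a prediction? The difficulty is that a nearby game contains rare types with arbitrary payoffs. These types react to everyone else, and the potential says nothing about how they do so. We show that the difficulty disappears once the maximization is assigned to an additional player.

\subsection*{Motivating example}

Let the analyst's model be a complete information game with a common payoff function $v$ taking values in $[0,1]$. In a nearby game, a type is standard if he knows that his payoff is $v$, and perturbed otherwise. All types are standard with probability at least $1-\varepsilon$.

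Let a mediator dictate the actions of the standard types, possibly at random, and let her payoff be $v$. The perturbed types play for themselves. Take any Nash equilibrium of this game.
\begin{itemize}
\item The mediator earns at least $\max v-\varepsilon$, because she could always dictate a maximizer of $v$.
\item No standard type gains by disobeying, because the mediator shares his payoff and could have dictated the deviation herself.
\item No perturbed type gains by deviating, because he is already best responding.
\end{itemize}
The nearby game therefore has a correlated equilibrium in which $v$ is nearly maximized.

\subsection*{Main contribution}

We show that this argument proves the whole theorem. A generalized potential evaluates subsets of actions, and it is informative about a player's incentives only if each opponent's action lies in the subset attributed to him. We therefore let the mediator recommend subsets. A standard type must keep the recommended subset and choose an action in it. A perturbed type may choose any action, but must declare a subset that contains it. The mediator is paid the potential of the resulting subsets. Under these rules nobody's feasible set depends on anyone else's choice, and payoffs are affine in each strategy, so the usual existence theorem for Nash equilibrium applies.

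The original proof first establishes nonemptiness by a fixed point argument (Lemma~7 of \citealp{morrisui2025}). It then embeds a sequence of nearby games in a common space. In each of these games, it obtains an equilibrium as a fixed point of a correspondence assembled from two others, on a set with a specially defined convex structure. One of the two correspondences maximizes over a set that varies with its argument, and a further fixed point argument is needed to show that its values are nonempty (Lemma~B). Three more lemmas identify the limit (Lemmas~C--E).

Our proof has two lemmas. Lemma~\ref{lem:mediator} is the mediator argument. Lemma~\ref{lem:limit} takes the limit directly in the analyst's model, with belief-invariance written as a linear equation. There is no correspondence to construct, no embedding of the games, and no separate proof of nonemptiness. The proof is contained in Section~\ref{sec:main} and uses no result of \citet{morrisui2025}. Sections~\ref{sec:model}--\ref{sec:potential} recall their definitions, and Section~\ref{sec:discussion} gives two by-products.

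\subsection*{Related literature}

Robustness to incomplete information was introduced by \citet{kajiimorris1997}. \citet{ui2001} uses the potential functions of \citet{monderershapley1996} to find equilibria of nearby games by maximization, and \citet{morrisui2005} extend the method to generalized potentials. In these arguments, perturbed types are committed to fixed behavior. The restriction matters for Bayes Nash equilibrium: \citet{takahashi2020} shows this for sets of potential maximizers, and \citet{hoshinoui2026} for a unique maximizer. \citet{pram2019} shows that it ceases to matter when nearby games are solved by agent-normal-form correlated equilibrium. The insight that correlation accommodates arbitrary perturbed types is his, and our mediator is a way of exploiting it.

The closest work is \citet{morrisui2025}, which contains the only earlier proof of the theorem that we know. It builds on the Bayes correlated equilibrium of \citet{bergemannmorris2016} and on belief-invariance as studied by \citet{forges2006} and \citet{liu2015}. We keep its overall plan, in which standard types maximize the potential, perturbed types best respond, and one passes to a limit. We also borrow its projection of states, its comparison with a rule copied from the analyst's model, and its observation that an optimal recommendation contains a best response. Our contribution is the auxiliary game that delivers the required equilibrium in one step, together with the shorter limit argument. The duality argument in Section~\ref{sec:duality} adapts the existence proofs for correlated equilibrium of \citet{hartschmeidler1989} and \citet{naumccardle1990}.

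\section{Model}\label{sec:model}

\subsection{Incomplete information games}

The set of players $I$ and the action sets $A_i$ are finite. A game $(T,\Theta,\pi,u)$ has at most countable sets $T=\prod_iT_i$ of type profiles and $\Theta=\prod_i\Theta_i$ of states, a prior $\pi\in\Delta(T\times\Theta)$, and bounded payoff functions $u_i:A\times\Theta\to\mathbb{R}$, where $u_i$ depends on $\theta$ only through $\theta_i$. We denote a distribution, its marginals, and its conditionals by the same letter. Let $T_i^*$ and $\Theta_i^*$ be the supports of the marginals of $\pi$, and put $T^*=\prod_iT_i^*$ and $\Theta^*=\prod_i\Theta_i^*$.

\subsection{Belief-invariant Bayes correlated equilibrium}

Let $M=\prod_iM_i$ be a finite set. A rule $\rho:T\times\Theta\to\Delta(M)$ is \emph{belief-invariant} if, for each $i$, the marginal of $\rho(\cdot|t,\theta)$ on $M_i$ depends only on $t_i$. We write $\rho\circ\pi(m,t,\theta)=\rho(m|t,\theta)\pi(t,\theta)$.

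A rule $\sigma$ with $M=A$ is a \emph{decision rule}. It is a \emph{BIBCE} if it is belief-invariant and, for all $i$, $t_i$, $a_i$, and $a_i'$,
\[
\sum_{a_{-i},t_{-i},\theta}\sigma\circ\pi(a,t,\theta)\big[u_i(a,\theta)-u_i((a_i',a_{-i}),\theta)\big]\geq0.
\]

\section{Robustness}

Fix the analyst's model $(T,\Theta,\pi,u)$. Nearby games have the same players and actions as this model.

\begin{definition}\label{def:elaboration}
Let $\varepsilon\geq0$. A game $(\bar T,\bar\Theta,\bar\pi,\bar u)$, together with surjections $\tau_i:\bar T_i\to T_i^*$, is an \emph{$\varepsilon$-elaboration} if the following hold.
\begin{enumerate}
\item $\Theta^*\subseteq\bar\Theta$, and $\bar u_i=u_i$ on $A\times\Theta^*$ for each $i$.
\item With probability at least $1-\varepsilon$, every player's type is \emph{standard}, meaning that $\bar\pi\{\bar\theta_i\in\Theta_i^*\mid\bar t_i\}=1$.
\item For every $E\subseteq T\times\Theta$,
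\[
\big|\bar\pi\{(\tau(\bar t),\bar\theta)\in E\}-\pi(E)\big|\leq\varepsilon.
\]
Moreover, for each $i$ there is a set $\bar T_i^\flat\subseteq\bar T_i$ with $\bar\pi(\bar T_i^\flat)\geq1-\varepsilon$ such that, for all $\bar t_i\in\bar T_i^\flat$ and $E\subseteq T_{-i}\times\Theta$,
\[
\big|\bar\pi\{(\tau_{-i}(\bar t_{-i}),\bar\theta)\in E\mid\bar t_i\}-\pi(E\mid\tau_i(\bar t_i))\big|\leq\varepsilon.
\]
\end{enumerate}
\end{definition}

Types that are not standard are called \emph{perturbed}. We count types of probability zero as perturbed and leave them out of $\bar T_i^\flat$, which changes no probability.

\begin{definition}\label{def:robust}
A set $\calE$ of BIBCE of the analyst's model is \emph{robust} if for each $\delta>0$ there is $\bar\varepsilon>0$ with the following property. In any $\varepsilon$-elaboration with $\varepsilon\leq\bar\varepsilon$, some BIBCE $\bar\sigma$ and some $\sigma\in\calE$ satisfy
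\begin{equation}\label{eq:robust}
\sup_{E\subseteq A\times T^*\times\Theta}\big|\bar\sigma\circ\bar\pi\{(a,\tau(\bar t),\bar\theta)\in E\}-\sigma\circ\pi(E)\big|\leq\delta.
\end{equation}
\end{definition}

\section{Generalized potentials}\label{sec:potential}

\subsection{$\calA$-Decision rules}

For each $i$, let $\calA_i$ be a family of nonempty subsets of $A_i$ whose union is $A_i$. Put $\calA=\prod_i\calA_i$ and
\[
Z_i=\{(a_i,X_i)\mid a_i\in X_i\in\calA_i\},\qquad Z=\prod_iZ_i.
\]
Throughout, $z_i$ stands for $(a_i,X_i)$. An \emph{$\calA$-decision rule} is a rule $\gamma:T\times\Theta\to\Delta(Z)$. It is \emph{obedient} if, for all $i$, $t_i$, $z_i$, and $a_i'$,
\begin{equation}\label{eq:obedient}
\sum_{z_{-i},t_{-i},\theta}\gamma\circ\pi(z,t,\theta)\big[u_i(a,\theta)-u_i((a_i',a_{-i}),\theta)\big]\geq0.
\end{equation}
The same terms apply in any elaboration. If $\gamma$ is belief-invariant and obedient, summing over $X_i$ shows that its marginal on $A$ is a BIBCE.

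\subsection{Generalized potentials and BIBCE}

\begin{definition}\label{def:potential}
A bounded function $F:\calA\times\Theta\to\mathbb{R}$ is a \emph{generalized potential function} if the following holds for all $i$ and $P_i\in\Delta(Z_{-i}\times\Theta^*)$. Every $X_i\in\calA_i$ that maximizes $\E_{P_i}[F((\,\cdot\,,X_{-i}),\theta)]$ over $\calA_i$ contains an action that maximizes $\E_{P_i}[u_i((\,\cdot\,,a_{-i}),\theta)]$ over $A_i$.
\end{definition}

Let $\Gamma^{BI}$ be the set of belief-invariant $\calA$-decision rules of the analyst's model, and put
\[
V=\sup_{\gamma\in\Gamma^{BI}}\E_{\gamma\circ\pi}[F(X,\theta)].
\]
Let $\Gamma^F$ be the set of rules attaining this supremum. The set $\calE^F$ of \emph{GP-maximizing BIBCE} consists of the marginals on $A$ of the obedient rules in $\Gamma^F$.

\section{Main results}\label{sec:main}

\subsection{Robustness of GP-maximizing BIBCE}

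\begin{theorem}[\citealp{morrisui2025}, Theorem 1]\label{thm:main}
For every game with a generalized potential function $F$, the set $\calE^F$ is nonempty and robust.
\end{theorem}

The original statement assumes that the game is non-redundant, that is, that distinct types have distinct belief hierarchies. We do not need this assumption.\footnote{Nor do we need the convention that distinct values of $\theta_i$ give distinct payoff functions, so we have omitted it.} The one outside result that we use is the existence theorem for Nash equilibrium \citep{fan1952,glicksberg1952}:
\begin{quote}
A game with finitely many players has a Nash equilibrium if each strategy set is a nonempty compact convex subset of a locally convex Hausdorff space, and each payoff function is jointly continuous and affine in the player's own strategy.
\end{quote}

\subsection{Proof of Theorem \ref{thm:main}}

A positive affine transformation of $F$ affects neither Definition~\ref{def:potential} nor $\calE^F$, so assume that $0\leq F\leq1$. Given an $\varepsilon$-elaboration, choose maps $\phi_i:\bar\Theta_i\to\Theta_i^*$ equal to the identity on $\Theta_i^*$. We associate with each draw $(\bar t,\bar\theta)$ its image
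\[
(t,\theta)=(\tau(\bar t),\phi(\bar\theta))\in T^*\times\Theta^*.
\]
Definition~\ref{def:elaboration} then says the following, where the distance between distributions $p$ and $q$ is $\sup_E|p(E)-q(E)|$.
\begin{enumerate}[(E1)]
\item Given a standard type $\bar t_i$, we have $\bar u_i(\cdot,\bar\theta)=u_i(\cdot,\theta)$ almost surely.
\item With probability at least $1-\varepsilon$, all types are standard and $\theta=\bar\theta$.
\item The distribution of $(t,\theta)$ is within $\varepsilon$ of $\pi$. Given $\bar t_i\in\bar T_i^\flat$, the distribution of $(t_{-i},\theta)$ is within $\varepsilon$ of $\pi(\cdot|t_i)$.
\end{enumerate}
Indeed, a standard type is sure that $\bar\theta_i=\theta_i$, and hence that $\bar u_i(\cdot,\bar\theta)=\bar u_i(\cdot,\theta)=u_i(\cdot,\theta)$. This gives (E1) and (E2). For $E\subseteq T^*\times\Theta^*$, we have $\Pr\{(t,\theta)\in E\}\geq\Pr\{(t,\bar\theta)\in E\}\geq\pi(E)-\varepsilon$, and the complement of $E$ gives the upper bound. The same argument given $\bar t_i$ completes (E3).

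\begin{lemma}\label{lem:mediator}
Every $\varepsilon$-elaboration has a belief-invariant obedient $\calA$-decision rule $\bar\gamma$ under which $\E[F(X,\theta)]\geq V-2\varepsilon$.
\end{lemma}

\begin{lemma}\label{lem:limit}
Take a sequence of $\varepsilon^k$-elaborations with $\varepsilon^k\to0$, and rules $\bar\gamma^k$ as in Lemma~\ref{lem:mediator}. Let $\eta^k\in\Delta(Z\times T^*\times\Theta^*)$ be the distribution of $(z,t,\theta)$ under $\bar\gamma^k$. Then a subsequence of $(\eta^k)$ converges in $\ell^1$ to $\gamma\circ\pi$ for some obedient $\gamma\in\Gamma^F$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The analyst's model is a $0$-elaboration of itself, with $\tau_i$ the identity on $T_i^*$. Applying the lemmas to this constant sequence shows that $\calE^F$ is nonempty.

If $\calE^F$ is not robust, there are $\delta>0$ and $\varepsilon^k$-elaborations with $\varepsilon^k\to0$ in which no BIBCE satisfies \eqref{eq:robust} for any $\sigma\in\calE^F$. Take $\bar\gamma^k$ and $\gamma$ from the lemmas, and let $\bar\sigma^k$ and $\sigma$ be their marginals on $A$. Then $\bar\sigma^k$ is a BIBCE and $\sigma\in\calE^F$. By (E2), the left-hand side of \eqref{eq:robust} is at most $\varepsilon^k+\|\eta^k-\gamma\circ\pi\|_1$. This tends to zero along the subsequence, a contradiction.
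\end{proof}

\subsection{Proof of Lemma \ref{lem:mediator}}\label{sec:mediator}

\noindent\textbf{Step 1: The auxiliary game.}
The participants are the players in $I$ and a mediator. The mediator chooses a belief-invariant rule $\rho:\bar T\times\bar\Theta\to\Delta(\calA)$, which draws recommendations $Y=(Y_i)_{i\in I}$. Simultaneously, each player $i$ chooses, for every pair $(\bar t_i,Y_i)$, a distribution $s_i(\cdot|\bar t_i,Y_i)$ on the menu
\[
Z_i(\bar t_i,Y_i)=
\begin{cases}
\{(a_i,Y_i)\mid a_i\in Y_i\}&\text{if $\bar t_i$ is standard},\\
Z_i&\text{if $\bar t_i$ is perturbed}.
\end{cases}
\]
These choices induce the $\calA$-decision rule
\begin{equation}\label{eq:induced}
\bar\gamma(z|\bar t,\bar\theta)=\sum_{Y\in\calA}\rho(Y|\bar t,\bar\theta)\prod_{i\in I}s_i(z_i|\bar t_i,Y_i).
\end{equation}
Its marginal on $Z_i$ is $\sum_{Y_i}\rho(Y_i|\bar t_i)s_i(z_i|\bar t_i,Y_i)$, so it is belief-invariant. Player $i$ receives $\E[\bar u_i(a,\bar\theta)]$, and the mediator receives $\E[F(X,\theta)]$.

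Each strategy set is a nonempty closed convex subset of a countable product of finite-dimensional simplices, and is thus compact in the product topology. Each payoff is affine in each strategy. It is also continuous, being a $\bar\pi$-weighted sum of uniformly bounded continuous functions. Hence there is a Nash equilibrium $(\rho,s)$. We show that the rule \eqref{eq:induced} it induces is the one we want.

\medskip
\noindent\textbf{Step 2: The mediator's deviations.}
For any $\gamma\in\Gamma^{BI}$, the mediator could draw $Y$ from the marginal of $\gamma(\cdot|t,\theta)$ on $\calA$. This is belief-invariant because $t_i$ is a function of $\bar t_i$. It would give $\E[F(Y,\theta)]\geq\E_{\gamma\circ\pi}[F]-\varepsilon$ by (E3), and $X=Y$ with probability at least $1-\varepsilon$ by (E2). As $0\leq F\leq1$ and $\gamma$ is arbitrary, her equilibrium payoff is at least $V-2\varepsilon$.

Next, fix a pair $(\bar t_i,Y_i)$ of positive probability with $\bar t_i$ standard. Let $P_i\in\Delta(Z_{-i}\times\Theta^*)$ be the distribution of $(z_{-i},\theta)$ given this pair. The mediator could send type $\bar t_i$ some $Y_i'$ whenever $\rho$ draws $Y_i$, leaving all other recommendations as drawn. This preserves belief-invariance. It replaces $X_i=Y_i$ by $X_i=Y_i'$ on the event $(\bar t_i,Y_i)$ and does not affect $(z_{-i},\theta)$. Since she does not gain,
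\begin{equation}\label{eq:label}
Y_i\in\arg\max_{Y_i'\in\calA_i}\E_{P_i}[F((Y_i',X_{-i}),\theta)].
\end{equation}

\medskip
\noindent\textbf{Step 3: Obedience.}
Fix any pair $(\bar t_i,Y_i)$ of positive probability. Its menu offers an action that maximizes
\[
\E[\bar u_i((\,\cdot\,,a_{-i}),\bar\theta)\mid\bar t_i,Y_i]
\]
over all of $A_i$. For a perturbed type, this is because every action is offered. For a standard type, it follows from \eqref{eq:label}, Definition~\ref{def:potential}, and (E1). Since $s_i$ is a best reply, $s_i(\cdot|\bar t_i,Y_i)$ uses only such maximizers.

Given $(\bar t_i,Y_i)$, the choice $z_i$ is independent of $(z_{-i},\bar\theta)$. The chosen action therefore remains optimal given $(\bar t_i,Y_i,z_i)$. Averaging over $Y_i$ shows that it is optimal given $(\bar t_i,z_i)$, which is obedience.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:limit}}\label{sec:limit}

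Let $L=\sup_{i,a,a',\theta}|u_i(a,\theta)-u_i(a',\theta)|$, a constant of the analyst's model. We claim that $\eta=\eta^k$ satisfies the following inequalities with $\varepsilon=\varepsilon^k$, for all $i$, $z_i$, $a_i'$, and $(t,\theta)\in T^*\times\Theta^*$:
\begin{gather}
|\eta(t,\theta)-\pi(t,\theta)|\leq\varepsilon,\label{eq:a}\\
|\eta(z_i,t,\theta)-\eta(z_i,t_i)\,\pi(t_{-i},\theta|t_i)|\leq2\varepsilon,\label{eq:b}\\
\sum_{z_{-i},t_{-i},\theta}\eta(z,t,\theta)\big[u_i(a,\theta)-u_i((a_i',a_{-i}),\theta)\big]\geq-L\varepsilon,\label{eq:c}\\
\sum_{z,t,\theta}\eta(z,t,\theta)F(X,\theta)\geq V-2\varepsilon.\label{eq:d}
\end{gather}
Inequality \eqref{eq:a} follows from (E3), and \eqref{eq:d} from Lemma~\ref{lem:mediator}. By belief-invariance, $z_i$ is independent of $(t_{-i},\theta)$ given $\bar t_i$. The difference in \eqref{eq:b} therefore equals
\[
\sum_{\bar t_i\in\tau_i^{-1}(t_i)}\Pr(z_i,\bar t_i)\big[\Pr(t_{-i},\theta|\bar t_i)-\pi(t_{-i},\theta|t_i)\big].
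\]
By (E3), the bracket is at most $\varepsilon$ in absolute value on $\bar T_i^\flat$, and the remaining types have probability at most $\varepsilon$. This proves \eqref{eq:b}. Finally, split the sum in \eqref{eq:c} according to $\bar t_i\in\tau_i^{-1}(t_i)$. Each standard type contributes a nonnegative amount, by obedience and (E1). The perturbed types together contribute at least $-L\varepsilon$, by (E2).

By diagonalization, pass to a subsequence along which $\eta^k$ converges pointwise, say to $\eta$. Since $Z$ is finite, \eqref{eq:a} shows that $\eta$ has marginal $\pi$, so it is a probability distribution. Hence $\|\eta^k-\eta\|_1=2\sum(\eta-\eta^k)^+\to0$ by dominated convergence. As $u$ and $F$ are bounded, $\eta$ satisfies \eqref{eq:a}--\eqref{eq:d} with $\varepsilon=0$.

It remains to turn this solution into a rule. Put $\gamma_i(z_i|t_i)=\eta(z_i,t_i)/\pi(t_i)$ for $t_i\in T_i^*$, choose $\gamma_i(\cdot|t_i)\in\Delta(Z_i)$ arbitrarily for other types, and set
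\[
\gamma(z|t,\theta)=
\begin{cases}
\eta(z,t,\theta)/\pi(t,\theta)&\text{if }\pi(t,\theta)>0,\\
\prod_i\gamma_i(z_i|t_i)&\text{otherwise}.
\end{cases}
\]
By \eqref{eq:a}, $\gamma$ is an $\calA$-decision rule with $\gamma\circ\pi=\eta$. By \eqref{eq:b}, its marginal on $Z_i$ is always $\gamma_i(\cdot|t_i)$, so $\gamma\in\Gamma^{BI}$. It is obedient by \eqref{eq:c}, and it belongs to $\Gamma^F$ by \eqref{eq:d}.\hfill$\square$

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{thm:main} is now complete. We close with two further uses of the argument, whose proofs are in the appendix.

\subsection{Dispensing with fixed point theorems}\label{sec:duality}

We used Nash equilibrium because it gives the shortest argument. The conclusion of Lemma~\ref{lem:mediator}, however, is a system of linear inequalities, and it can also be reached by linear duality. Appendix~\ref{app:duality} does this with the same auxiliary game, a separating hyperplane in finite dimensions, and stationary distributions of finite Markov chains. Thus Theorem~\ref{thm:main} requires no fixed point theorem.

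\subsection{The rate of convergence}

The errors in \eqref{eq:a}--\eqref{eq:d} are linear in $\varepsilon$ and do not involve the payoffs of perturbed types. For a finite model, this makes the theorem quantitative.

\begin{proposition}\label{prop:rate}
Suppose that the analyst's model has a generalized potential function $F$ and that $T^*\times\Theta^*$ is finite. Then there is a constant $C$ such that every $\varepsilon$-elaboration, finite or not, has a BIBCE satisfying \eqref{eq:robust} with $\delta=C\varepsilon$ for some $\sigma\in\calE^F$.
\end{proposition}

\appendix
\numberwithin{equation}{section}

\begin{center}
\Large\textbf{Appendix}
\end{center}

\section{Proofs for Section \ref{sec:discussion}}

\subsection{Proof of Lemma \ref{lem:mediator} by duality}\label{app:duality}

Let $K$ be the set of belief-invariant $\calA$-decision rules $\bar\gamma$ of the elaboration such that $\E[F(X,\theta)]\geq V-2\varepsilon$ and
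\begin{equation}\label{eq:K}
\sum_{z_{-i},\bar t_{-i},\bar\theta}\bar\gamma\circ\bar\pi(z,\bar t,\bar\theta)\big[F(X,\theta)-F((X_i',X_{-i}),\theta)\big]\geq0
\end{equation}
for all $i$, standard $\bar t_i$, $z_i$, and $X_i'$. This set is convex, and compact in the product topology.

Against any profile $s$ in the auxiliary game, the mediator has a best reply $\rho$ by compactness, and the induced rule belongs to $K$. Indeed, Step~2 of Section~\ref{sec:mediator} uses only her optimality. Moreover, \eqref{eq:label} implies \eqref{eq:K}, because a standard type has $X_i=Y_i$ and draws $z_i$ independently of $(z_{-i},\theta)$ given $(\bar t_i,Y_i)$. In particular, $K$ is nonempty.

Call $c=(i,\bar t_i,z_i,z_i')$ a \emph{switch} if $\bar t_i$ is perturbed or $X_i'=X_i$. Its gain
\[
g_c(\bar\gamma)=\sum_{z_{-i},\bar t_{-i},\bar\theta}\bar\gamma\circ\bar\pi(z,\bar t,\bar\theta)\big[\bar u_i((a_i',a_{-i}),\bar\theta)-\bar u_i(a,\bar\theta)\big]
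\]
is continuous and affine in $\bar\gamma$. A rule in $K$ at which no switch has a positive gain is obedient. This is immediate for perturbed types. For a standard type, \eqref{eq:K}, Definition~\ref{def:potential}, and (E1) show that $X_i$ contains a best response given $(\bar t_i,z_i)$, and $a_i$ is as good as every action in $X_i$.

Suppose that $K$ contains no such rule. By compactness, finitely many of the constraints $g_c\leq0$ already have no common solution in $K$. The image of $K$ under these finitely many functions is compact, convex, and disjoint from the nonpositive orthant. Strict separation gives weights $y_c\geq0$, only finitely many of them nonzero, such that $\sum_cy_cg_c>0$ on $K$.

A switch that starts in a menu $Z_i(\bar t_i,Y_i)$ ends in that menu. Let $s_i(\cdot|\bar t_i,Y_i)$ be a stationary distribution of the Markov chain on the menu that moves from $z_i$ to $z_i'\neq z_i$ at rate $y_{(i,\bar t_i,z_i,z_i')}$. Stationarity means that, for every function $h$ on the menu,
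\begin{equation}\label{eq:stationary}
\sum_{z_i,z_i'\in Z_i(\bar t_i,Y_i)}s_i(z_i|\bar t_i,Y_i)\,y_{(i,\bar t_i,z_i,z_i')}\,[h(z_i')-h(z_i)]=0.
\end{equation}
Let $\bar\gamma\in K$ be induced by $s$ and a best reply of the mediator. Apply \eqref{eq:stationary} to
\[
h(z_i)=\Pr(\bar t_i,Y_i)\,\E[\bar u_i((a_i,a_{-i}),\bar\theta)\mid\bar t_i,Y_i],
\]
where $a_i$ is held fixed in the expectation and $h=0$ if the pair has probability zero. Summing over $i$, $\bar t_i$, and $Y_i$ gives $\sum_cy_cg_c(\bar\gamma)=0$, a contradiction.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:rate}}

We use the error bound of \citet{hoffman1952}: if a finite system of linear inequalities in finitely many variables has a solution, then there is a constant $H$ such that any point violating each inequality by at most $r\geq0$ is within $\ell^1$-distance $Hr$ of a solution.

Consider the system formed by $\eta\geq0$ and \eqref{eq:a}--\eqref{eq:d} with $\varepsilon=0$. It is finite and linear in $\eta$. Section~\ref{sec:limit}, applied to the analyst's model as its own $0$-elaboration, shows that it has a solution. The last paragraph of that section shows that every solution equals $\gamma\circ\pi$ for an obedient $\gamma\in\Gamma^F$.

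In an $\varepsilon$-elaboration, the rule of Lemma~\ref{lem:mediator} induces a distribution $\eta$ that violates each inequality by at most $\max\{2,L\}\varepsilon$. Hence $\|\eta-\gamma\circ\pi\|_1\leq H\max\{2,L\}\varepsilon$ for some such $\gamma$. By (E2), the marginals of the two rules on $A$ satisfy \eqref{eq:robust} with $\delta=(1+H\max\{2,L\})\varepsilon$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem[Bergemann and Morris(2016)]{bergemannmorris2016}
Bergemann, D., and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics} 11, 487--522.

\bibitem[Fan(1952)]{fan1952}
Fan, K. (1952). Fixed-point and minimax theorems in locally convex topological linear spaces. \emph{Proceedings of the National Academy of Sciences} 38, 121--126.

\bibitem[Forges(2006)]{forges2006}
Forges, F. (2006). Correlated equilibrium in games with incomplete information revisited. \emph{Theory and Decision} 61, 329--344.

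\bibitem[Glicksberg(1952)]{glicksberg1952}
Glicksberg, I. L. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3, 170--174.

\bibitem[Hart and Schmeidler(1989)]{hartschmeidler1989}
Hart, S., and D. Schmeidler (1989). Existence of correlated equilibria. \emph{Mathematics of Operations Research} 14, 18--25.

\bibitem[Hoffman(1952)]{hoffman1952}
Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. \emph{Journal of Research of the National Bureau of Standards} 49, 263--265.

\bibitem[Hoshino and Ui(2026)]{hoshinoui2026}
Hoshino, T., and T. Ui (2026). A unique potential maximizer need not be robust. arXiv:2612.40977.

\bibitem[Kajii and Morris(1997)]{kajiimorris1997}
Kajii, A., and S. Morris (1997). The robustness of equilibria to incomplete information. \emph{Econometrica} 65, 1283--1309.

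\bibitem[Liu(2015)]{liu2015}
Liu, Q. (2015). Correlation and common priors in games with incomplete information. \emph{Journal of Economic Theory} 157, 49--75.

\bibitem[Monderer and Shapley(1996)]{monderershapley1996}
Monderer, D., and L. S. Shapley (1996). Potential games. \emph{Games and Economic Behavior} 14, 124--143.

\bibitem[Morris and Ui(2005)]{morrisui2005}
Morris, S., and T. Ui (2005). Generalized potentials and robust sets of equilibria. \emph{Journal of Economic Theory} 124, 45--78.

\bibitem[Morris and Ui(2025)]{morrisui2025}
Morris, S., and T. Ui (2025). Incomplete information robustness. arXiv:2502.19075. Numbered results refer to the version of September 2026.

\bibitem[Nau and McCardle(1990)]{naumccardle1990}
Nau, R. F., and K. F. McCardle (1990). Coherent behavior in noncooperative games. \emph{Journal of Economic Theory} 50, 424--444.

\bibitem[Pram(2019)]{pram2019}
Pram, K. (2019). On the equivalence of robustness to canonical and general elaborations. \emph{Journal of Economic Theory} 180, 1--10.

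\bibitem[Takahashi(2020)]{takahashi2020}
Takahashi, S. (2020). Non-equivalence between all and canonical elaborations. \emph{Japanese Economic Review} 71, 43--57.

\bibitem[Ui(2001)]{ui2001}
Ui, T. (2001). Robust equilibria of potential games. \emph{Econometrica} 69, 1373--1380.

\end{thebibliography}

\end{document}
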